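# Surface subgroups of hyperbolic groups with spherical boundary and torsion

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

By a *surface subgroup* we mean a subgroup isomorphic to $\pi_1(S)$, where $S$ is a closed connected orientable surface other than the sphere. A question of Gromov [1] asks whether every one-ended word hyperbolic group has one. We study the case where the boundary of the group is a sphere of any dimension. A finite subgroup of such a group will be called *rotational* if it acts on the boundary faithfully and preserves its orientation.

**Theorem 1.1.** *Let $\Gamma$ be a word hyperbolic group with boundary $S^{n-1}$, where $n\le 6$. If $\Gamma$ has a rotational subgroup isomorphic to $\mathbb Z/p\times\mathbb Z/p$ for some prime $p$, then $\Gamma$ contains a surface subgroup. For odd $p$, this also holds when $n=7$.*

This is the case $k=2$ of a result that applies in every dimension.

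**Theorem 1.2.** *Let $\Gamma$ be a word hyperbolic group with boundary $S^{n-1}$ and with a rotational subgroup isomorphic to $(\mathbb Z/p)^k$, where $p$ is prime and $k\ge2$. Suppose that $n\le 2k+3$ if $p$ is odd, and that $n\le k+4$ if $p=2$. Then $\Gamma$ contains a surface subgroup.*

We do not assume that $\Gamma$ is virtually torsion-free, or that it acts properly and cocompactly on a manifold.

Surface subgroups pass to subgroups of finite index, so there are consequences for torsion-free groups with enough symmetry. An inner automorphism of a torsion-free hyperbolic group may reverse the orientation of its boundary sphere. In the next statement we call a group of outer automorphisms *orientation-preserving* if every automorphism representing one of its elements preserves this orientation.

**Theorem 1.3.** *Let $\pi$ be a torsion-free word hyperbolic group with boundary $S^{n-1}$, and let $p$, $k$ and $n$ satisfy the numerical conditions of Theorem 1.2. Suppose that $\mathrm{Out}(\pi)$ has a subgroup isomorphic to $(\mathbb Z/p)^r$, where $r\ge k$, which is orientation-preserving if $p=2$. Then $\pi$ contains a surface subgroup in each of the following cases:*

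1. *$p^{r-k+1}$ does not divide $\chi(\pi)$;*
2. *$r>k$ and $\pi$ has the mod $p$ homology of $S^n$.*

We now relate these statements to earlier work. The idea of attacking Gromov's question through finite subgroups is due to Lackenby [10]. He found surface subgroups in cocompact Kleinian groups with a finite non-cyclic subgroup, and deduced that all arithmetic Kleinian groups have them. Kahn and Markovic [8] later removed the need for torsion. Their theorem was extended to the other cocompact rank one lattices by Hamenstädt [7] and by Kahn and Rao [9]. Those arguments use the geometry of a symmetric space, which is not available for a general group with spherical boundary.

For the two smallest spheres the group is known to be geometric. The circle is covered by the convergence group theorem of Tukia [13], Gabai [6] and Casson and Jungreis [5]. The 2-sphere is covered by Cannon's conjecture, a proof of which is given in the recent preprint [11].

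Our results fall well short of answering Gromov's question. They say nothing about a group all of whose finite extensions are torsion-free. When $\Gamma$ acts geometrically on a negatively curved Hadamard manifold, they follow easily from [8], because fixed sets of isometries are totally geodesic. The contribution here is to reach the conclusion from the boundary alone, and the depth of the argument lies in the results it quotes.

The proof runs as follows. The fixed set in $\partial\Gamma$ of a finite subgroup is the boundary of its centraliser. For a $p$-group, Smith theory shows that this fixed set is a generalised sphere, and in dimensions one and two it is a true sphere. In those dimensions the centraliser contains a surface subgroup. These steps are carried out in Section 2. It then remains to find a subgroup whose fixed set has one of these two dimensions. We do this with Borel's formula, for odd $p$ in Section 3 and for $p=2$ in Section 4. Theorem 1.3 is proved in Section 5.

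The preprint [11] is needed only when the fixed set that we find is a 2-sphere. It is not needed when $p$ is odd and $n$ is even, or when $n=4$.

## 2. Preliminaries on fixed sets

For the basic theory of hyperbolic groups we refer to [4]. If $P$ is a subgroup of a hyperbolic group $\Gamma$, then $\mathrm{Fix}(P)$ denotes the set of points of $\partial\Gamma$ fixed by every element of $P$. The first two lemmas are standard, and we include their proofs for completeness.

**Lemma 2.1.** *Let $P$ be a finite subgroup of a word hyperbolic group $\Gamma$, and let $C$ be its centraliser. Then $C$ is word hyperbolic and $\partial C$ is homeomorphic to $\mathrm{Fix}(P)$.*

*Proof.* Fix a left-invariant word metric $d$, with word length $|\cdot|$. For $s\ge0$, set
$$Y_s=\{x\in\Gamma : d(x,gx)\le s\text{ for all }g\in P\}.$$
Since $d(x,gx)=|x^{-1}gx|$, the function $x\mapsto(x^{-1}gx)_{g\in P}$ takes only finitely many values on $Y_s$. It takes the same value at $x$ and $y$ exactly when $yx^{-1}\in C$. So $Y_s$ is a finite union of cosets $Cx$, and it therefore lies within a bounded distance of $C$. If $s_0=\max_{g\in P}|g|$, then $C\subset Y_{s_0}$.

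By hyperbolicity, there is a constant $s_1$ such that $d(\sigma(t),\tau(t))\le s_1$ for all $t$ in each of the following situations:

- $\sigma$ and $\tau$ are geodesic segments of equal length, whose corresponding endpoints are at most $s_0$ apart;
- $\sigma$ and $\tau$ are asymptotic geodesic rays, whose initial points are at most $s_0$ apart.

Let $\sigma$ be a geodesic segment joining two elements of $C$, or a geodesic ray from the identity to a point of $\mathrm{Fix}(P)$. Taking $\tau=g\sigma$ for each $g\in P$, we see that the vertices of $\sigma$ lie in $Y_{s_1}$. Hence $\sigma$ stays within a uniformly bounded distance of $C$. The case of segments shows that $C$ is quasiconvex. The case of rays shows that $\mathrm{Fix}(P)$ lies in the limit set of $C$.

Conversely, each $g\in P$ moves every point of $C$ by at most $s_0$, so it fixes the limit set of $C$ pointwise. The lemma follows, because a quasiconvex subgroup is hyperbolic and its boundary is homeomorphic to its limit set. $\square$

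**Lemma 2.2.** *Let $K$ be a finite normal subgroup of a group $G$. If $G/K$ contains a surface subgroup, then so does $G$.*

*Proof.* Replacing $G$ by the inverse image of the surface subgroup, we may assume that $G/K$ is a surface group. The centraliser $G'$ of $K$ has finite index in $G$. So $G'$ is a central extension of a surface group $\pi_1(S)$ by the finite abelian group $A=K\cap G'$.

Let $S'\to S$ be a connected cover of degree $|A|$. When we identify $H^2(S;A)$ and $H^2(S';A)$ with $A$, the map between them is multiplication by $|A|$, which is zero. The extension therefore splits over $\pi_1(S')$. $\square$

**Proposition 2.3.** *A word hyperbolic group $C$ whose boundary is homeomorphic to $S^1$ or $S^2$ contains a surface subgroup.*

*Proof.* If $\partial C$ is a circle, then by [5], [6] and [13], $C$ acts properly, cocompactly and isometrically on $\mathbb H^2$. If $\partial C$ is a 2-sphere, then by [11] it has such an action on $\mathbb H^3$. In both cases the kernel $K$ of the action is finite.

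By Selberg's lemma, $C/K$ has a subgroup of finite index that is the fundamental group of a closed orientable hyperbolic surface or 3-manifold. The fundamental group of every closed hyperbolic 3-manifold contains a surface subgroup, by [8]. Now apply Lemma 2.2. $\square$

We next recall the facts that we need about transformation groups. They hold for arbitrary actions by homeomorphisms, which matters because an action on $\partial\Gamma$ need not be smooth. Cohomology means Čech cohomology with coefficients in $\mathbb Z/p$. A *mod $p$ $j$-sphere* is a finite-dimensional compact metrisable space with the cohomology of $S^j$. We regard the empty set as a mod $p$ $(-1)$-sphere.

**Theorem 2.4** (Smith [12], Borel [2]). *Let an elementary abelian $p$-group $V$ act on a mod $p$ sphere $X$. Then the fixed set of each subgroup $H$ is a mod $p$ sphere, of dimension $j(H)$ say. Moreover, the following hold.*

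1. *We have $j(1)-j(V)=\sum_H\big(j(H)-j(V)\big)$, where $H$ ranges over the subgroups of index $p$ in $V$. Each summand is non-negative, and is even if $p$ is odd.*
2. *If $X$ is a topological sphere, then each non-empty fixed set is a $\mathbb Z/p$-cohomology manifold of dimension $j(H)$.*
3. *If $X$ is a topological sphere, $p=2$ and $g\in V$ preserves orientation, then $j(1)-j(\langle g\rangle)$ is even.*

We also use Wilder's theorem that a separable metrisable cohomology manifold over a field, of dimension at most two, is a topological manifold (see [14] and Section V.16 of [3]).

Let us now begin the proof of Theorem 1.2. Let $V\cong(\mathbb Z/p)^k$ be the given rotational subgroup. For $H\le V$, define $n(H)$ by requiring $\mathrm{Fix}(H)$ to be a mod $p$ sphere of dimension $n(H)-1$. Thus $n(1)=n$. Write $n_0=n(V)$.

**Lemma 2.5.** *If $n(H)\in\{2,3\}$ for some $H\le V$, then $\Gamma$ contains a surface subgroup.*

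*Proof.* By Theorem 2.4(2) and Wilder's theorem, $\mathrm{Fix}(H)$ is a closed manifold of dimension one or two. It has the mod $p$ cohomology of a sphere of the same dimension, so it is $S^1$ or $S^2$. By Lemma 2.1 and Proposition 2.3, the centraliser of $H$ contains a surface subgroup. $\square$

We refer to a subgroup $H$ of index $p$ in $V$ as a *hyperplane*, and define its *weight* to be $m(H)=n(H)-n_0$.

**Lemma 2.6.** *For every subgroup $K$ of $V$,*
$$n(K)=n_0+\sum_{H\supset K}m(H),\tag{2.1}$$
*where $H$ ranges over the hyperplanes containing $K$. The hyperplanes of positive weight have trivial intersection. In particular, there are at least $k$ of them.*

*Proof.* Equation (2.1) is Theorem 2.4(1), applied to the action of $V/K$ on the mod $p$ sphere $\mathrm{Fix}(K)$.

Let $K$ be the intersection of the hyperplanes of positive weight, taking $K=V$ if there are none. By (2.1), $n(K)=n(1)=n$. A proper closed subset of $S^{n-1}$ has trivial reduced cohomology in degree $n-1$. So $\mathrm{Fix}(K)$ is the whole of $\partial\Gamma$. Since $V$ acts faithfully, $K$ is trivial.

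Finally, fewer than $k$ hyperplanes in $(\mathbb Z/p)^k$ always have non-trivial intersection. $\square$

By Lemma 2.5, it suffices to derive a contradiction from the assumption
$$n(K)\notin\{2,3\}\quad\text{for every }K\le V.\tag{$*$}$$
In particular, $(*)$ implies that either $n_0\le1$ or $n_0\ge4$.

## 3. The odd case

In this section, $p$ is odd and $n\le2k+3$. Assume $(*)$. By Theorem 2.4(1) every weight is even, and by Lemma 2.6 at least $k$ weights are positive.

Suppose that $n_0\ge4$. Then (2.1), with $K$ trivial, gives $n\ge4+2k$. This is a contradiction.

Suppose instead that $n_0\le1$. A hyperplane $H$ of weight $2$ would have $n(H)\in\{2,3\}$, which $(*)$ forbids. So every positive weight is at least $4$. As $k\ge2$, we obtain
$$n\ge4k\ge2k+4,$$
which is again a contradiction. This proves Theorem 1.2 for odd $p$. $\square$

When $n$ is even, (2.1) shows that every $n(K)$ is even. The fixed set that we find is then a circle, so [11] is not used.

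## 4. The case $p=2$

In this section, $p=2$ and $n\le k+4$. Assume $(*)$. We will show that $n\ge k+5$.

Each hyperplane is now the kernel of a unique non-zero element $\lambda$ of $\mathrm{Hom}(V,\mathbb Z/2)$, and we write $m(\lambda)$ for its weight. Let $W$ be the set of those $\lambda$ with $m(\lambda)>0$. By Lemma 2.6, $W$ spans $\mathrm{Hom}(V,\mathbb Z/2)$.

The weights need not be even, but the hypothesis on orientation gives a substitute. By (2.1), each $g\in V$ satisfies
$$n-n(\langle g\rangle)=\sum_{\lambda(g)\ne0}m(\lambda).$$
The left side is even, by Theorem 2.4(3). As this holds for every $g$,
$$\sum_{\lambda\in W}m(\lambda)\,\lambda=0\quad\text{in }\mathrm{Hom}(V,\mathbb Z/2).\tag{4.1}$$

*Claim 1.* If $n_0\ge4$, then $n\ge k+5$.

The sum of the weights is at least $|W|\ge k$. If it were equal to $k$, then $W$ would be a basis and all its elements would have weight $1$, contrary to (4.1). So the sum is at least $k+1$, and the claim follows from (2.1).

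*Claim 2.* If $n_0=1$, then $n\ge k+5$.

By $(*)$, no weight is $1$ or $2$. Hence $n\ge1+3k\ge k+5$, since $k\ge2$.

*Claim 3.* If $n_0=0$, then $n\ge k+5$.

By $(*)$, no weight is $2$ or $3$. Call $\lambda\in W$ *light* if $m(\lambda)=1$ and *heavy* if $m(\lambda)\ge4$.

Suppose that $\lambda$ and $\mu$ are distinct and light, and let $K=\ker\lambda\cap\ker\mu$. The hyperplanes containing $K$ are the kernels of $\lambda$, $\mu$ and $\lambda+\mu$. So (2.1) gives
$$n(K)=2+m(\lambda+\mu).$$
By $(*)$, $m(\lambda+\mu)$ is neither $0$ nor $1$. Thus the sum of two distinct light elements is heavy. Since $|W|\ge2$, it follows that there is at least one heavy element.

If there are two or more heavy elements, then $n\ge|W|+6\ge k+6$.

Suppose then that $\nu$ is the only heavy element. Any two distinct light elements have sum $\nu$, so there are at most two light elements. There is at least one, because $|W|\ge2$.

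If there is exactly one, say $\lambda$, then (4.1) reads $\lambda+m(\nu)\nu=0$. This is impossible, since $\lambda$ is neither $0$ nor $\nu$.

So there are exactly two, say $\lambda$ and $\mu$, and $W=\{\lambda,\mu,\lambda+\mu\}$. As $W$ spans, $k=2$. Now (4.1) reads $(1+m(\nu))\nu=0$. Hence $m(\nu)$ is odd, and so it is at least $5$. Therefore $n\ge7=k+5$, which proves the claim.

The three claims cover all the values of $n_0$ that $(*)$ allows, and each contradicts $n\le k+4$. This completes the proof of Theorem 1.2, and hence of Theorem 1.1. $\square$

When $n=4$, we can again avoid [11]. The hyperplanes of positive weight are non-trivial subgroups, because $k\ge2$. Let $g$ be a non-trivial element of one of them. By Lemma 2.6, $0<n(\langle g\rangle)<4$, and by Theorem 2.4(3) this number is even. So $\mathrm{Fix}(\langle g\rangle)$ is a circle.

## 5. Comments on the torsion-free case

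*Proof of Theorem 1.3.* Let $E\cong(\mathbb Z/p)^r$ be the given subgroup of $\mathrm{Out}(\pi)$. As $r\ge2$, the group $\pi$ is not cyclic, and so it has trivial centre. We identify it with its group of inner automorphisms. Let $\Gamma$ be the inverse image of $E$ in $\mathrm{Aut}(\pi)$. It contains $\pi$ with finite index, so it is hyperbolic with boundary $S^{n-1}$.

The kernel of the action of $\Gamma$ on its boundary is a finite normal subgroup. It meets the torsion-free normal subgroup $\pi$ trivially, and hence centralises $\pi$. An automorphism of a centreless group that commutes with all inner automorphisms is the identity. So the action is faithful.

Every finite subgroup of $\Gamma$ injects into $E$. It preserves the orientation of the boundary, by hypothesis when $p=2$ and because it has odd order otherwise. Thus every finite subgroup of $\Gamma$ is a rotational elementary abelian $p$-group. It suffices to find one of rank at least $k$. Theorem 1.2 then gives a surface subgroup of $\Gamma$, and its intersection with $\pi$ is a surface subgroup of $\pi$.

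Let $X$ be a contractible Rips complex for $\Gamma$ (see [4]). After barycentric subdivision, we may assume that an element preserving a simplex fixes it pointwise. Then $Y=\pi\backslash X$ is a finite classifying space for $\pi$, and $E$ acts on it by permuting cells. The stabiliser in $E$ of a point of $Y$ is the isomorphic image of the finite stabiliser in $\Gamma$ of any lift of that point. So we only need a point of $Y$ whose stabiliser has rank at least $k$.

Suppose that there is no such point. Then the number of cells in each $E$-orbit is divisible by $p^{r-k+1}$, and hence so is $\chi(Y)=\chi(\pi)$. This settles case (1).

In case (2), $Y$ is a mod $p$ $n$-sphere. If every subgroup of index $p$ in $E$ had empty fixed set, then so would $E$, and Theorem 2.4(1) would give $n+1=0$. So some subgroup of rank $r-1\ge k$ fixes a point of $Y$, as required. $\square$

We end by noting that the bounds in Theorem 1.2 cannot be improved by considering fixed sets alone.

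For odd $p$, let $(\mathbb Z/p)^k$ act on $\mathbb C^k\oplus\mathbb R^4$ by rotating the complex coordinates independently. For $p=2$, let $(\mathbb Z/2)^k$ act on $\mathbb R^{k+1}\oplus\mathbb R^4$ by changing the signs of an even number of the first $k+1$ coordinates. These actions are faithful and preserve orientation. Their dimensions are $2k+4$ and $k+5$, and every subgroup fixes a subspace of dimension at least four.

If a finite subgroup of $\Gamma$ acts on the boundary as it does on the unit sphere of one of these models, then its centraliser has boundary $S^3$. Progress beyond these bounds by the present method would therefore require an answer to Gromov's question for groups with boundary $S^3$.
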